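\documentclass[11pt]{amsart}
\allowdisplaybreaks[1]

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bragg}{\mathcal{S}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vL}{\varLambda}
\newcommand{\dif}{\widehat{\gamma}}
\newcommand{\charF}{{\bf 1}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
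\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rank and Correlations]{Rank and Correlations\\
for Uniformly Discrete Point Processes\\
with Pure Point Diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lenz and Moody proved that an ergodic uniformly discrete point process with
pure point diffraction is determined by its correlations up to order $2n+1$ if
every eigenvalue is a sum of $n$ Bragg peaks. We give bounds in terms of the
rank $r$ of a finitely generated dynamical spectrum. Order $2r+6$ suffices
whenever the Bragg peaks have positive density among the eigenvalues. Order
$6r+2$ suffices for every model set, with no condition on the extinctions. For
crystals, and for model sets whose internal space is real up to a finitely
generated discrete factor, the optimal bound is $2r+2$. For arbitrary spectra we
classify all processes with given correlations up to order $m\ge4$, show that
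$2n+1$ is attained for every $n$, and construct a regular model set which no
finite number of correlations determines.
\end{abstract}

\maketitle

\section{The Setting}

\subsection{Quasicrystals and their correlations}
A diffraction experiment records the $2$-point correlation of a point set. The
whole sequence of its correlations, on the other hand, fixes the statistics of
all its local patterns. This paper is about the place at which that sequence can
be cut off when the diffraction is pure point.

Let $\Bragg$ be the set of Bragg peaks, $\ev$ the group that it generates, and
$\Bragg_n$ the set of sums of $n$ Bragg peaks. The points of
$\ev\setminus\Bragg$ are the {\bf extinctions}. The main theorem of Lenz and
Moody \cite{LM} says that the correlations up to order $2n+1$ are enough if
$\Bragg_n=\ev$. To use it one must know where the extinctions are, and $n$ is
unbounded even for periodic subsets of the line (Remark~\ref{unbounded}).

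We show that a much coarser invariant can take the place of $n$. Suppose that
$\ev\simeq\ZZ^r$, that is, that the peaks can be indexed by $r$ integers. If
$\Bragg_n$ merely has positive density in $\ev$, then order $2r+2+4n$ is enough,
however small the density may be (Thm.~\ref{main}). For model sets no hypothesis
on extinctions is needed. Order $6r+2$ always suffices, and for the internal
spaces $\RR^{d'}\times D$, with $D$ discrete and finitely generated, order
$2r+2$ suffices (Thm.~\ref{modelsets}). The latter bound is attained for every
$r$. For instance, a periodic crystal of identical atoms in $\RR^3$ is
determined by its correlations up to order $8$, but not always by those up to
order $7$.

We also settle the question, raised at the end of \cite{LM}, of whether
extinctions are a real obstruction. From order $4$ on, the sufficient condition
on cycles used there is also necessary (Cor.~\ref{criterion}). The number $2n+1$
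cannot be lowered for any $n$, and without finite generation even a regular
model set may need all of its correlations (Thm.~\ref{sharp}).

\subsection{Background}
The sharpest earlier results concern finite groups. Gr\"unbaum and Moore
\cite{GM} proved that a rational-valued function on $\ZZ/N$ is determined up to
translation by its correlations up to order $6$. For subsets they obtained order
$4$ provided that the first Fourier coefficient is non-zero, and they suggested
that this proviso might be superfluous; see the account in \cite{KK}, where the
$N$ for which order $3$ suffices are found. Pebody \cite{Pebody} computed the
order needed for multisets in each finite Abelian group. Casper and Orozco
\cite{CO} give the bound $3r+3$ for rational-valued functions on finite groups
of rank $r$ and show that it is sharp in that class; \cite{ABW} has further
bounds under assumptions on the Fourier support. From this line of work we take
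the use of Galois conjugation together with the fact that an even residue is a
sum of two units. For sets, Thm.~\ref{modelsets} lowers $3r+3$ to the optimal
$2r+2$, and its case $r=1$ confirms the suggestion of Gr\"unbaum and Moore.

In the aperiodic case, Deng and Moody \cite{DM2} showed that order $3$
determines a regular model set among model sets when the Fourier transform of
the window vanishes on no open set. This covers real internal spaces, and there
it is of course better than a bound in terms of the rank. They also showed that
order $3$ can fail once the internal space has a finite factor, and in
\cite{DM3} that order $5$ can fail for weighted model sets. Our examples use
their method of adjoining a finite group to a cut and project scheme. Lenz and
Moody \cite{LM2} classified by phases all the abstract stationary processes with
a given pure point diffraction. Those processes need not consist of point sets,
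or even of measures. What we add in Thm.~\ref{classification} is that four
moments force them to be uniformly discrete point processes. The observation
that a few moments can force a function to be an indicator function is in Jaming
and Kolountzakis \cite{JK}.

The main difficulty in passing from finite groups to quasicrystals is that the
amplitudes of a quasicrystal are not algebraic numbers, so that Galois
conjugation does not act on them. We find that it still acts on the closure of
$\Bragg$ in the Bohr topology (Prop.~\ref{closure}). A density assumption lets
us return from the closure to $\Bragg$ itself, and for model sets the density
comes from the geometry of the window.

\subsection{Hulls and diffraction}
Let $\cD_\varrho(\RR^d)$ be the space of subsets of $\RR^d$ whose points are at
least $\varrho>0$ apart. It is compact in the local topology, which is generated
by the functions
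\[ N_h(\vL)=\sum_{x\in\vL}h(x),\qquad h\in C_c(\RR^d). \]
An {\bf ergodic uniformly discrete point process} is a translation invariant
ergodic probability measure $\mu$ on some $\cD_\varrho(\RR^d)$; we exclude the
mass at the empty set. We write $X$ for its support. Its $n$th moment is
$\mu_n(h_1,\dots,h_n)=\int N_{h_1}\cdots N_{h_n}\,d\mu$, and its $n$-point
{\bf correlation} $\gamma^{(n)}$ is this moment with the simultaneous
translations factored out. For $n\ge2$ the two carry the same information.
Throughout, we assume that the {\bf diffraction} $\dif$, the Fourier transform
of $\gamma^{(2)}$, is a pure point measure. Its atoms form the {\bf Bragg
spectrum} $\Bragg$. The group $\ev$ of eigenvalues of $(X,\mu)$ is the
{\bf dynamical spectrum}. A {\bf cycle} of length $n$ is a list
$(k_1,\dots,k_n)$ of elements of $\Bragg$ with sum $0$.

The following facts are in \cite[\S\S1--2]{LM}; see also \cite{DM1}.

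\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] The correlations $\gamma^{(n)}$, $n\ge2$, determine $\mu$.
\item[(ii)] We have $0\in\Bragg=-\Bragg$, and $\Bragg$ generates $\ev$. There
are eigenfunctions $f_k$, $k\in\Bragg$, with
$f_k(t+\vL)=e^{2\pi ik\cdot t}f_k(\vL)$, $f_{-k}=\overline{f_k}$, $f_0>0$ and
$|f_k|^2=\dif(\{k\})$, such that for Schwartz functions $h$
\begin{equation}\label{expansion}
N_h=\sum_{k\in\Bragg}\widehat h(k)f_k\qquad\text{in }L^2(X,\mu).
\end{equation}
\item[(iii)] For each cycle, $f_{k_1}\cdots f_{k_n}$ is almost surely constant.
Given $\dif$, these constants for the cycles of length $n$ determine $\mu_n$ and
are determined by it.
\item[(iv)] If $\Bragg_n=\ev$, then $\gamma^{(2)},\dots,\gamma^{(2n+1)}$
determine $\mu$.
\end{itemize}
\end{theorem}

For $h$ supported in a fixed compact set, uniform discreteness and stationarity
give $\|N_h\|_2\le C\|h\|_2$. So \eqref{expansion} also holds for bounded
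measurable $h$ of compact support.

\begin{definition}
For $m\ge2$ let $\cH_m(\mu)$ be the set of all ergodic uniformly discrete point
processes whose correlations of orders $2,\dots,m$ are those of $\mu$. The
{\bf correlation order} $\ord(\mu)$ is the least $m$ with $\cH_m(\mu)=\{\mu\}$,
or $\infty$ if there is none.
\end{definition}

\subsection{Phases}
For any subset $S$ of an Abelian group, $S_n$ denotes the set of sums of $n$
elements of $S$. Compact Abelian groups $A$ are written multiplicatively and
their duals additively. We put $T_tu(x)=u(tx)$, and
$\spec u\subset\widehat A$ is the set where $\widehat u\neq0$. An
{\bf indicator function} is one with values in $\{0,1\}$ almost everywhere.

Let $U(1)$ be the unit circle, and let $G_m$ be the compact group of all
$\phi:\Bragg\to U(1)$ for which $\phi(k_1)\cdots\phi(k_n)=1$ on every cycle of
length $n\le m$. The cycles generate the group $\cR$ of all integer linear
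relations between elements of $\Bragg$. Hence $G:=\bigcap_mG_m$ is the dual
group of the discrete group $\ev$.

Fix a point set $\vL_0$ at which the countably many almost sure identities
between the $f_k$ hold, and call $c_k:=f_k(\vL_0)$ the {\bf amplitudes} of
$\mu$. They are unique up to multiplication by an element of $G$. For almost
every $\vL$ the function $\pi(\vL):k\mapsto f_k(\vL)/c_k$ lies in $G$. The map
$\pi$ sends $\mu$ to Haar measure, since eigenfunctions with non-zero eigenvalue
have mean zero. Moreover
\[ N_h=F_h\circ\pi,\qquad\text{where}\quad
F_h(\chi)=\sum_{k\in\Bragg}\widehat h(k)\,c_k\,\chi(k),\quad\chi\in G. \]
We write $F_B$ for $F_{\charF_B}$. This is an indicator function if $B$ is
{\bf small}, by which we mean of diameter less than $\varrho$. Fix a small
closed cube $Q$ for which $\widehat{\charF_Q}$ has no zero on $\Bragg$; this
rules out only countably many side lengths. Then
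\[ F_Q\ \text{is an indicator function on }G,\qquad \spec F_Q=\Bragg. \]

\section{Phases and point processes}

For $\phi\in G_4$ let $\Phi$ be the operator which multiplies Fourier
coefficients by $\phi$. It is unitary on the space of $u\in L^2(G)$ with
$\spec u\subset\Bragg$, and it preserves real functions because
$\phi(-k)=\overline{\phi(k)}$.

\begin{lemma}\label{indicator}
\begin{itemize}
\item[(i)] $\Phi$ maps indicator functions to indicator functions, and disjoint
ones to disjoint ones.
\item[(ii)] Let $A$ be a closed subgroup with $G\subset A\subset G_4$. Then the
series $\sum_k\widehat{\charF_Q}(k)c_k\psi(k)$, $\psi\in A$, defines an
indicator function on $A$. Its spectrum consists of the characters
$\psi\mapsto\psi(k)$, $k\in\Bragg$, and generates $\widehat A$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For real trigonometric polynomials $u$ with spectrum in $\Bragg$, the
definition of $G_4$ gives $\int(\Phi u)^j=\int u^j$ for $j\le4$. In particular
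$\Phi$ is isometric on them in $L^4$. Convolution with an approximate identity
shows that they are dense among the real $u\in L^4(G)$ with spectrum in
$\Bragg$, so the identities hold for all such $u$. Now $u$ is an indicator
function if and only if $\int(u^2-u)^2=0$, and indicator functions are disjoint
if and only if they are orthogonal.

(ii) The characters in question are distinct, since they are distinct on $G$.
They separate the points of $A$, so they generate $\widehat A$. Let $u$ be a
partial sum of the series, and $\epsilon$ the sum of the squared moduli of the
omitted coefficients. By (i),
$\int_G\dist(u(\psi\chi),\{0,1\})^2\,d\chi\le\epsilon$ for each $\psi\in A$.
Integrate over $\psi$ and let $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{classification}
Assign to $\mu'\in\cH_m(\mu)$, with amplitudes $c'_k$, the class of
$k\mapsto c_k'/c_k$. This gives an injection $\cH_m(\mu)\to G_m/G$ for $m\ge2$,
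and a bijection for $m\ge4$.
\end{theorem}
\begin{proof}
Any $\mu'\in\cH_m(\mu)$ has diffraction $\dif$, so Thm.~\ref{known} applies to
it. Parts (ii) and (iii) show that $c'/c\in G_m$. Parts (i) and (iii) show that
the class of $c'/c$ determines $\mu'$.

Let $m\ge4$ and $\phi\in G_m$. Tile $\RR^d$ by small half-open cubes of equal
size, and subdivide dyadically. For each of the countably many cubes $B$ so
obtained put $\xi_B=\Phi F_B$. By Lemma~\ref{indicator}, the following hold at
almost every $\chi\in G$. Each $\xi_B$ is $0$ or $1$; it is the sum of the
values for the children of $B$; and $\xi_B\xi_{B'}=0$ whenever $B,B'$ are
disjoint and $B\cup B'$ is small. Thus each initial cube with $\xi_B(\chi)=1$
contains a unique decreasing chain of such cubes, and the chain shrinks to a
point. Let $\vL(\chi)$ be the set of these points. By the third property the
limits of different chains are at least $\varrho$ apart, so
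$\vL(\chi)\in\cD_\varrho(\RR^d)$.

Approximate $h\in C_c(\RR^d)$ uniformly by dyadic step functions $h_j$ with
supports in a fixed compact set. Then $\Phi F_{h_j}$ tends to $N_h(\vL(\cdot))$
almost everywhere and to $\Phi F_h$ in $L^2$. Hence
\begin{equation}\label{realized}
N_h(\vL(\chi))=\sum_{k\in\Bragg}\widehat h(k)\,\phi(k)c_k\,\chi(k),
\end{equation}
and by truncation this extends to Schwartz functions. It follows that
$\vL(\cdot)$ is measurable and that $\vL(e_t\chi)=t+\vL(\chi)$ almost
everywhere, where $e_t(k)=e^{2\pi ik\cdot t}$. The $e_t$ are dense in $G$, so
the law $\mu'$ of $\vL(\chi)$ is invariant and ergodic. By Parseval's identity
it has the same second moment as $\mu$. Comparing \eqref{realized} with
\eqref{expansion} for $\mu'$ shows that its amplitudes are $\phi(k)c_k$, up to
an element of $G$. By Thm.~\ref{known}(iii), $\mu'\in\cH_m(\mu)$.
\end{proof}

\begin{coro}\label{criterion}
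For $m\ge4$ the following are equivalent: $\ord(\mu)\le m$; $G_m=G$; the cycles
of length at most $m$ generate $\cR$.
\end{coro}
\begin{proof}
The first equivalence is the theorem. The second is Pontryagin duality, as $G$
is the annihilator of $\cR$ and $G_m$ is that of the cycles of length at most
$m$.
\end{proof}

\section{Spectra of indicator functions}

\subsection{Finite quotients}
The next lemma is the source of the number $2r+2$. Its middle step is a
reduction modulo $2$, which is not available for general rational weights.

\begin{lemma}\label{finite}
Let $F\ne0$ be an indicator function on a compact Abelian group $A$, and suppose
that $\spec F$ generates $\widehat A$. Let $\Gamma$ be a finite quotient of
$\widehat A$ which can be generated by $n$ elements, and let $S$ be the image of
$\spec F$ in $\Gamma$. Then every element of $\Gamma$ whose order is a power of
$2$ lies in $S_{2n}$.
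\end{lemma}
\begin{proof}
Let $D\subset A$ be the finite subgroup dual to $\Gamma$. For $s\in\Gamma$ put
\[ F^s=\frac1{|D|}\sum_{t\in D}\overline{s(t)}\,T_tF. \]
This is the part of $F$ with frequencies above $s$, so $s\in S$ if and only if
$F^s\neq0$. In particular $0\in S$. For $a$ prime to $|D|$, the values of
$F^{as}$ are Galois conjugates of those of $F^s$, so $S$ is stable under
multiplication by $a$. Write $\Gamma=P\times O$, where $P$ is a $2$-group and
$|O|$ is odd, and let $R=S_2\cap P$. If $(x,y)\in S$, then $(ax,\pm y)\in S$ for
all odd $a$. Hence $R$ is stable under multiplication by odd integers, and
\begin{equation}\label{even}
(cx,0)=((c-1)x,y)+(x,-y)\in R\qquad\text{for $(x,y)\in S$ and $c$ even.}
\end{equation}

We claim that $R$ generates $P$. Otherwise there is $t\in D$ of order $2$ which
annihilates $R$. For a given $y\in O$, the differences of the $x$ with
$(x,y)\in S$ lie in $R$, so $x(t)$ is the same for all these $x$. Let $Y$ be the
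set of $y$ for which such $x$ exist and $x(t)=-1$. Then
\[ F-T_tF=2\sum_{s\in P\times Y}F^s
=\frac{2}{|O|}\sum_{t'\in\widehat O}\Big(\sum_{y\in Y}\overline{y(t')}\Big)T_{t'}F. \]
The set $Y$ is stable under multiplication by integers prime to $|O|$, so the
inner sums are rational integers. Since $|O|$ is odd, $F-T_tF$ has even values.
But its values lie in $\{0,\pm1\}$. So $T_tF=F$, which is impossible because
$\spec F$ generates $\widehat A$.

Now let $v\in P$. Modulo $2P$ it is a sum of elements $w_1,\dots,w_j\in R$ which
are independent in $P/2P$. Complete them to a basis of $P/2P$ by first
coordinates $x_{j+1},\dots,x_{n'}$ of elements of $S$; here $n'\le n$. These
$n'$ elements generate $P$. In any expression for $v$ in terms of them, the
$w_i$ have odd coefficients and the $x_i$ have even ones. By \eqref{even} and
the stability of $R$, all $n'$ terms lie in $R\subset S_2$.
\end{proof}

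\subsection{Bohr closures}
Let $A$ be a compact Abelian group and $t=(t_1,\dots,t_l)\in A^l$. Define
\[ \tau:\widehat A\to U(1)^l,\qquad\tau(s)=(s(t_1),\dots,s(t_l)). \]
A Laurent polynomial $p(z)=\sum_{u\in\ZZ^l}p_uz^u$ acts on functions by
$p(T)=\sum p_uT_{t^u}$, and this multiplies the Fourier coefficient at $s$ by
$p(\tau(s))$.

An integer-valued stationary process on $\ZZ$ with a gap in its spectrum is
periodic \cite{BNS,BSW}. A version on $\ZZ^l$, under a topological assumption on
the spectrum, is given in \cite{LR}. We need to know what an arbitrary gap
implies on $\ZZ^l$.

\begin{lemma}\label{gap}
Let $b$ be a measurable function on $A$ which takes finitely many values, all in
a number field $\KK\subset\CC$. If $\tau(\spec b)$ is not dense in $U(1)^l$,
then $p(T)b=0$ for some non-zero Laurent polynomial $p$ over $\KK$.
\end{lemma}
\begin{proof}
We may assume that the values are algebraic integers. For a large integer $J$
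there is a smooth function on $U(1)^l$ which vanishes on $\tau(\spec b)$ and
whose translates by the $J$-torsion points have no common zero. Divide it by the
root mean square of these translates. The result $w(z)=\sum w_uz^u$ is smooth,
and the functions $z^{Jv}w(z)$, $v\in\ZZ^l$, are orthonormal. For all $x$ in a
set $A_0$ of full measure,
\begin{equation}\label{orth}
\sum_{u\in\ZZ^l}w_{u-Jv}\,b(t^ux)=0\qquad(v\in\ZZ^l).
\end{equation}

Let $\Omega=\{u:|u|_\infty\le2Jn\}$ and $\eta_n=\sum_{|u|_\infty>Jn}|w_u|$. Then
$\eta_n$ decays faster than every power of $n$. Let $E\subset\CC^\Omega$ be
spanned by the restrictions of the sequences $(w_{u-Jv})_u$ with
$|v|_\infty\le n$. A combination of these sequences with coefficients
$\lambda_v$ has $\ell^2$-norm $\|\lambda\|_2$, and its part outside $\Omega$ has
$\ell^1$-norm at most $|\Omega|^{1/2}\eta_n\|\lambda\|_2$. So for large $n$ we
have $\dim E=(2n+1)^l\ge\delta|\Omega|$, where $\delta=(2J)^{-l}$, and
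\eqref{orth} gives
\[ \Big|\sum_{u\in\Omega}y_u\,b(t^ux)\Big|\le C|\Omega|^{1/2}\eta_n\|y\|_2
\qquad(y\in E,\ x\in A_0). \]

Suppose that the vectors $(b(t^ux))_{u\in\Omega}$, $x\in A_0$, span
$\KK^\Omega$, and take $|\Omega|$ of them as the rows of an invertible matrix
$M$. Hadamard's inequality, in an orthonormal basis extending one of $E$, gives
\[ |\det M|\le(C|\Omega|)^{|\Omega|}\eta_n^{\delta|\Omega|}. \]
Every conjugate of $\det M$ has modulus at most $(C|\Omega|)^{|\Omega|}$. Since
$\det M$ is a non-zero algebraic integer, taking its norm yields
$1\le(C|\Omega|)^{[\KK:\QQ]}\eta_n^\delta$. This is false for large $n$. So the
vectors lie in a hyperplane of $\KK^\Omega$, and its equation provides $p$.
\end{proof}

The first two paragraphs of the next proof follow the dilation argument of Kari
and Szabados \cite{KS} and of Bhattacharya \cite{Bha}.

\begin{prop}\label{closure}
Let $F$ be an indicator function on $A$, and let $K$ be the closure of
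$\tau(\spec F)$. Then $K$ is a finite union of cosets of closed subgroups of
$U(1)^l$. Moreover there is an $N\ge1$ such that $z^a\in K$ whenever $z\in K$
and $a\in\ZZ$ is prime to $N$.
\end{prop}
\begin{proof}
Let $I$ be the ideal of integer Laurent polynomials $p$ with $p(T)F=0$, and let
$V\supset K$ be its zero set in $U(1)^l$. We prove both assertions for $V$, and
then show that $K=V$. Fix finitely many generators of $I$. If $p$ is one of them
and $q>\sum|p_u|$ is prime, then $p(z^q)\equiv p(z)^q$ modulo $q$. So the values
of $p(T^q)F$ are multiples of $q$ of modulus less than $q$, and $p(z^q)\in I$.
Thus $V$ is stable under $z\mapsto z^q$ for all but finitely many primes. It is
also stable under complex conjugation. This gives $N$.

If $z\in V$ and $p$ is a generator, then $\sum_up_uz^u(z^{Nu})^j=0$ for all
$j\ge0$. Group the exponents $u$ which occur in the generators according to the
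value of $z^{Nu}$. By Vandermonde's determinant, the sum of $p_uz^u$ over each
class vanishes. Let $C_z$ be the group of $y\in U(1)^l$ for which $y^u$ is
constant on each class. Then $zC_z\subset V$ and $z^N\in C_z$. There are only
finitely many possibilities for $C_z$, and hence for $zC_z$. Passing to
components, we obtain $V=Y_1\cup\dots\cup Y_m$, where each $Y_i$ is a
{\bf torsion coset}. This means that after a monomial change of coordinates it
is $\{\zeta\}\times U(1)^{l''}$, with $\zeta$ a tuple of roots of unity.

For a torsion coset $Y$ let $Y^*$ be the disjoint union of its conjugates
$\{\sigma\zeta\}\times U(1)^{l''}$, $\sigma\in{\rm Gal}(\QQ(\zeta)/\QQ)$. This
is the zero set of the integer Laurent polynomials which vanish on $Y$, so
$Y\subset V$ implies $Y^*\subset V$. Suppose that $K\ne V$. Among the torsion
cosets in $V$ which are not contained in $K$, choose $Y$ of largest dimension.
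If $Y\subset Y_i^*$, then by connectedness and maximality $Y$ is a conjugate of
$Y_i$, and $Y_i\subset Y^*$. For each other $i$ some integer polynomial vanishes
on $Y_i$ but not identically on $Y$. The product $p$ of these polynomials
vanishes on $V\setminus Y^*$ and not identically on $Y$.

Use coordinates $z=(z',z'')$ in which $Y=\{\zeta\}\times U(1)^{l''}$, and split
$t$, $T$ and $\tau$ accordingly. The function $F'=p(T)F$ is bounded and
integer-valued, and $\tau(\spec F')\subset K\cap Y^*$. Let $M$ be the order of
$\zeta$, let $l'=l-l''$, and put
\[ b=M^{-l'}\sum_{u\in\{0,\dots,M-1\}^{l'}}\zeta^{-u}\,(T')^uF'. \]
This is the part of $F'$ with frequencies $\tau'(s)=\zeta$. It takes finitely
many values in $\QQ(\zeta)$, and $F'=\sum_\sigma\sigma\circ b$. Since
$Y\not\subset K$, the set $\tau''(\spec b)$ is not dense. By Lemma~\ref{gap},
$b$ is annihilated by a non-zero Laurent polynomial in $T''$ over $\QQ(\zeta)$.
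(If $l''=0$, then $b=0$ and we take the constant $1$.) After clearing
denominators we can write this polynomial as $p_1(\zeta,z'')$, where $p_1$ has
integer coefficients. Then $p_1(T)b=0$. Applying each $\sigma$ to this pointwise
identity and summing gives $p_1(T)F'=0$. So $p_1p\in I$, although $p_1p$ does
not vanish identically on $Y\subset V$. This contradiction proves that $K=V$.
\end{proof}

\subsection{Main results}
In this subsection $\ev\simeq\ZZ^r$, $r\ge1$, so that $G$ is a torus. We need a
standard fact about integer relations.

\begin{lemma}\label{circuits}
The group $\cR$ is generated by relations which involve at most $r+1$ different
elements of $\Bragg$.
\end{lemma}
\begin{proof}
Let $c$ be a relation between $k_1,\dots,k_n$, let $\Gamma$ be the group they
generate, and let $p$ be a prime. At most $r$ of the $k_i$ form a basis of
$\Gamma/p\Gamma$. They are independent and generate a subgroup whose index $q$
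is prime to $p$. Expressing $qk_i$ in terms of them, for each remaining $i$,
gives relations of the required kind, and $qc$ is an integer combination of
these. As $p$ varies, the numbers $q$ have greatest common divisor $1$.
\end{proof}

A {\bf Bohr set} is a set $\{k\in\ev:|\chi_i(k)-1|<\delta,\ i=1,\dots,l\}$ with
$\chi_i\in G$ and $\delta>0$. Every subgroup of finite index is one.

\begin{prop}\label{key}
Let $\phi\in G_4$. Suppose that for every $\epsilon>0$ there is a Bohr set $B$
such that
\[ |\phi(k_1)\cdots\phi(k_{2r+2})-1|\le\epsilon
\quad\text{whenever }k_i\in\Bragg\text{ and }k_1+\dots+k_{2r+2}\in B. \]
Then $\phi\in G$.
\end{prop}
\begin{proof}
Given $\epsilon$, let $\chi_1,\dots,\chi_l$ define $B$. Put
$\tau(k)=(\chi_1(k),\dots,\chi_l(k),\phi(k))$, and let $K$ be the closure of
$\tau(\Bragg)$. By Lemma~\ref{indicator}(ii) with $A=G_4$, Prop.~\ref{closure}
applies to $K$. Let $K'$ be the set of products of $2r+2$ elements of $K$.
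Approximating each factor from $\tau(\Bragg)$, we see that
\begin{equation}\label{near}
(1,\dots,1,\omega)\in K'\quad\Longrightarrow\quad|\omega-1|\le\epsilon.
\end{equation}

First we show that $\phi^2\in G$. Let $n_0k_0+\dots+n_rk_r=0$, with
$k_i\in\Bragg$ and $n_i\in\ZZ$, and put $\omega=\prod\phi(k_i)^{2n_i}$. By the
Chinese remainder theorem each $2n_i$ is a sum of two integers prime to $N$.
Therefore $(1,\dots,1,\omega)=\prod\tau(k_i)^{2n_i}\in K'$. As $\epsilon$ is
arbitrary, $\omega=1$. By Lemma~\ref{circuits}, $\phi^2\in G$.

Since $G$ is a torus, $\phi^2=\chi^2$ for some $\chi\in G$. The hypothesis holds
for $\phi\overline\chi$ as well, with smaller Bohr sets. So we may assume that
$\phi^2=1$. Suppose that $\phi\notin G$, and let $A=G\cup\phi G$, with dual
$\Gamma=\ev\times\ZZ/2$. The indicator function of Lemma~\ref{indicator}(ii) has
spectrum
\[ S=\{(k,j):k\in\Bragg,\ \phi(k)=(-1)^j\}. \]
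Let $v=(0,1)$. Since $\Gamma$ has $r+1$ generators, Lemma~\ref{finite} gives
\begin{equation}\label{profinite}
v\in S_{2r+2}+M\Gamma\qquad\text{for every }M\ge1.
\end{equation}
Take $\epsilon=1$, and regard $\tau$ as the homomorphism
$(k,j)\mapsto(\chi_1(k),\dots,\chi_l(k),(-1)^j)$ on $\Gamma$. The set
$\tau^{-1}(K')$ contains $S_{2r+2}$, and by Prop.~\ref{closure} it is a finite
union of cosets of subgroups of $\Gamma$. Every subgroup $\Gamma'$ of a finitely
generated Abelian group $\Gamma$ equals $\bigcap_M(\Gamma'+M\Gamma)$. So if $v$
were in none of these cosets, a common multiple $M$ would violate
\eqref{profinite}. Thus $\tau(v)=(1,\dots,1,-1)\in K'$, contrary to
\eqref{near}.
\end{proof}

We say that a subset of $\ZZ^r$ has {\bf positive density} if its upper Banach
density is positive, that is, if it fills a fixed positive proportion of
arbitrarily large cubes. By the theorem of Bogolyubov and F{\o}lner
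\cite{Folner}, if $E$ has positive density then $E+E-E-E$ contains a Bohr set.

\begin{definition}
The extinctions are {\bf essentially periodic} if there is a subgroup $\ev_0$ of
finite index in $\ev$ such that every finite subset of $\Bragg+\ev_0$ can be
moved into $\Bragg$ by a translation from $\ev_0$.
\end{definition}

This allows any collection of cosets of $\ev_0$ to be extinct, together with any
further set of density zero.

\begin{theorem}\label{main}
Let $\mu$ be an ergodic uniformly discrete point process with pure point
diffraction and $\ev\simeq\ZZ^r$.
\begin{itemize}
\item[(i)] If $\Bragg_n$ has positive density in $\ev$, then
$\ord(\mu)\le2r+2+4n$.
\item[(ii)] If the extinctions are essentially periodic, then
$\ord(\mu)\le2r+2$.
\item[(iii)] If the eigenfunctions are continuous on $X$, then $\Bragg_n=\ev$
for some $n$. In particular $\ord(\mu)$ is finite.
\end{itemize}
\end{theorem}
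\begin{proof}
(i) Let $\phi\in G_{2r+2+4n}$ and $\epsilon>0$. Write each $a\in\Bragg_n$ in a
fixed way as a sum of $n$ Bragg peaks, and let $\psi(a)$ be the product of the
corresponding values of $\phi$. There is a subset $E\subset\Bragg_n$ of positive
density for which $\psi(E)$ has diameter at most $\epsilon/2$. Let
$B\subset E+E-E-E$ be a Bohr set. If $k_1+\dots+k_{2r+2}\in B$, write this sum
as $a_1+a_2-a_3-a_4$ with $a_i\in E$. This produces a cycle of length
$2r+2+4n$, so
\[ \phi(k_1)\cdots\phi(k_{2r+2})
=\psi(a_1)\psi(a_2)\overline{\psi(a_3)\psi(a_4)}, \]
which is within $\epsilon$ of $1$. Apply Prop.~\ref{key} and
Cor.~\ref{criterion}.

(ii) Let $\phi\in G_{2r+2}$. For $u\in\ev_0$ choose $k$ with $k,k+u\in\Bragg$,
and put $\psi(u)=\phi(k+u)\overline{\phi(k)}$. Since $\phi\in G_4$, this does
not depend on $k$. Moving $\{0,u,u+u'\}$ into $\Bragg$ shows that $\psi$ is a
character of $\ev_0$. Extend it to $\ev$ and replace $\phi$ by
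$\phi\overline\psi$. Now $\phi(k)$ depends only on $k+\ev_0$. Suppose that
$k_1+\dots+k_{2r+2}=u\in\ev_0$, and let $u'\in\ev_0$ move $\{k_1-u,-k_2\}$ into
$\Bragg$. Then $(k_1-u+u',\,k_2-u',\,k_3,\dots,k_{2r+2})$ is a cycle, so
$\prod\phi(k_i)=1$. Apply Prop.~\ref{key} with $B=\ev_0$, and
Cor.~\ref{criterion}.

(iii) Here $\pi:X\to G\simeq\RR^r/\ZZ^r$ is uniformly continuous. Cover a large
ball by very small cubes $B_1,\dots,B_m$. Point sets with the same occupation
numbers in these cubes are close in the local topology. So we can arrange that
$\pi$ maps each class of such point sets into a cube of side $1/4$. One class
has positive measure. Its indicator is $g\circ\pi$, where $g$ is a product of
$m$ factors $F_{B_i}$ or $1-F_{B_i}$; thus $\spec g\subset\Bragg_m$. Regard $g$
as a function on $\RR^r$ supported in one cube of side $1/4$. For $v\in\ZZ^r$
the entire function $\xi\mapsto\widehat g(\xi)\widehat g(v-\xi)$ is not zero. It
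is the Fourier transform of a function supported in a cube of side $1/2$, so it
cannot vanish on all of $\ZZ^r$. Hence $v\in\Bragg_{2m}$. Finiteness of the
order follows from Thm.~\ref{known}(iv).
\end{proof}

\section{Model sets}

\subsection{Upper bounds}
Let $(\RR^d,H,\tilde L)$ be a cut and project scheme. So $H$ is a locally
compact Abelian group, and $\tilde L=\{(x,x^\star):x\in L\}$ is a lattice in
$\RR^d\times H$ which projects injectively to $\RR^d$ and densely to $H$. The
dual of $\TT=(\RR^d\times H)/\tilde L$ has the form
$\{(k,k^\star):k\in L^\circ\}$, with $L^\circ\subset\RR^d$ and
$(L^\circ)^\star$ dense in $\widehat H$. We normalize the Haar measure of $H$ so
that $\TT$ has mass one.

Let $W\subset H$ be any compact set of positive measure. By the {\bf model set}
with window $W$ we mean the law $\mu_W$ of
\[ t+\{x\in L:y+x^\star\in W\},\qquad(t,y)\in\TT. \]
It is ergodic and uniformly discrete. It is {\bf regular} if $W$ is the closure
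of its interior and $\partial W$ is null; it is then the unique invariant
measure on the hull \cite{Schlottmann}. As a function on $\TT$, $N_h$ is the
periodization of $h\otimes\charF_W$. Hence the diffraction is pure point,
\begin{equation}\label{amplitudes}
\Bragg=\{k\in L^\circ:\widehat{\charF_W}(k^\star)\neq0\},\qquad
c_k=\widehat{\charF_W}(k^\star)\ \text{ up to an element of }G,
\end{equation}
and $G$ is a quotient of $\TT$. A finite union of cosets of a lattice
$L_0\subset\RR^d$ is a regular model set: take for $L$ the group it generates,
and $H=L/L_0$ with the discrete topology.

To apply Thm.~\ref{main}(i) we need a source of positive density. In several
dimensions a function can vanish on an open set and yet have a spectrum of
density zero, so more is required than a gap. Lev and Olevskii \cite{LO} obtain
density from an isolated atom. We use instead a local maximum of a linear form
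on the support.

\begin{lemma}\label{peak}
Let $g\ge0$ be a bounded measurable $\ZZ^r$-periodic function on $\RR^r$ whose
essential support contains $0$. Suppose that there are $\nu\in\RR^r$ and an open
ball $U$ about $0$ with $\nu\cdot z<0$ for all $z\in\supp g\cap\partial U$. Then
$S=\spec g$ has positive density.
\end{lemma}
\begin{proof}
By compactness there are $a>0$, a cube $E=[-\epsilon,\epsilon]^r$ with
$E+E\subset U$, and a closed cube $Y$ centred at $\nu$ such that the following
hold for all $y\in Y$. First, $y\cdot z\ge-a$ on $E$. Second, $y\cdot x\le-2a$
whenever $x\in z+E$, $z\in\supp g$, and $z+E$ meets $\partial U$.

Let $\kappa$ be supported in $E$, with $\widehat\kappa$ integrable. For
$\lambda>0$ and $y\in Y$ consider
\[ \int_U(\kappa*g)(x)\,e^{\lambda y\cdot x}\,dx
=\int g(z)\int_U\kappa(x-z)\,e^{\lambda y\cdot x}\,dx\,dz. \]
By Parseval's identity the left side has modulus at most
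$Ce^{C\lambda}\sup_S|\widehat\kappa|$. On the right, the $z$ with
$z+E\subset U$ contribute $\widehat\kappa(i\lambda y/2\pi)$ times a number which
is at least $e^{-a\lambda}\int_Eg$. The remaining $z$ contribute at most
$Ce^{-2a\lambda}\|\kappa\|_\infty$. Therefore
\begin{equation}\label{laplace}
|\widehat\kappa(i\lambda y/2\pi)|\le
Ce^{C\lambda}\sup_S|\widehat\kappa|+Ce^{-a\lambda}\|\widehat\kappa\|_1,
\end{equation}
with $C$ independent of $\kappa$, $\lambda$ and $y$. Fix $\eta=\epsilon/C$.

Suppose that $S\cap[-R,R]^r$ has $o(R^r)$ points. By counting dimensions, there
is a non-zero polynomial $p$, of degree at most $q=o(R)$ in each variable, which
vanishes at these points. Put $\lambda=\eta R$, and normalize $p$ by
$\max_{y\in Y}|p(i\lambda y/2\pi)|=1$. Chebyshev's bound for the growth of a
polynomial away from an interval, applied in each variable, gives
\[ |p(\xi)|\le\big(C'\max(1,|\xi|_\infty/R)\big)^{rq}\qquad(\xi\in\RR^r), \]
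with $C'$ independent of $R$. Let $j=\lfloor\epsilon R\rfloor$, and let $\beta$
be the $j$-fold convolution power of the uniform probability density on
$j^{-1}E$. It is even and supported in $E$, and
\[ \widehat\beta(i\lambda y/2\pi)\ge1,\qquad
|\widehat\beta(\xi)|\le\min\big(1,R/(2\pi|\xi|_\infty)\big)^{j}. \]
For large $R$ we have $j>rq+r$, and $\widehat\kappa=p\widehat\beta$ defines an
admissible $\kappa$, a combination of derivatives of $\beta$. It satisfies
$\|\widehat\kappa\|_1\le e^{o(R)}$ and
$\sup_S|\widehat\kappa|\le e^{o(R)}(2\pi)^{-\epsilon R}$. So \eqref{laplace}
gives
\[ 1\le e^{o(R)}\big((e/2\pi)^{\epsilon R}+e^{-a\eta R}\big), \]
which is false for large $R$.
\end{proof}

\begin{theorem}\label{modelsets}
Let $\mu_W$ be a model set in $\RR^d$, with an arbitrary compact window of
positive measure.
\begin{itemize}
\item[(i)] If $\ev\simeq\ZZ^r$, then $\Bragg_r$ has positive density and
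$\ord(\mu_W)\le6r+2$.
\item[(ii)] If $H=\RR^{d'}\times D$, with $D$ discrete and finitely generated,
then $\ev\simeq\ZZ^r$ with $r=d+d'$, and $\ord(\mu_W)\le2r+2$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Pulled back to $\TT$, the function $F_Q$ is the indicator of a compact set,
namely a translate of the image of $Q\times W$. So it agrees almost everywhere
with the indicator of its own essential support. That support is invariant under
the kernel of $\TT\to G$, so the same is true of $F_Q$ on
$G\simeq\RR^r/\ZZ^r$. Thus $F_Q=\charF_Z$ for a closed periodic set
$Z\subset\RR^r$ in which the Lebesgue density points of $Z$ are dense.

The function $\dist(x,Z)$ is Lipschitz. Its gradient vanishes almost everywhere
on $Z$, and at almost every $x\notin Z$ it is parallel to $x-z$, where $z$ is a
point of $Z$ nearest to $x$. If all these vectors $x-z$ lay in a hyperplane, $Z$
would be invariant in the normal direction, and $\Bragg$ would lie in that
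hyperplane. But $\Bragg$ generates $\ZZ^r$. So we can choose $r$ linearly
independent vectors $\nu_i=x_i-z_i$ of this kind. As $z_i$ is nearest to $x_i$,
\[ \nu_i\cdot w\le|w|^2/2\qquad\text{for all }w\in Z-z_i. \]
Also $\max_i|\nu_i\cdot w|\ge c|w|$ for some $c>0$. Put $\nu=\sum\nu_i$. If
$w\in\bigcap_i(Z-z_i)$ and $|w|$ is small and non-zero, it follows that
$\nu\cdot w\le-c|w|+r|w|^2/2<0$. Thus for a small ball $U$ about $0$ we have
$\nu\cdot w<0$ on $\partial U\cap\bigcap_i(Z-z_i)$. By compactness this remains
true when the $z_i$ are replaced by sufficiently close density points $z_i'$ of
$Z$. Then $0$ is a density point of $\bigcap_i(Z-z_i')$, and Lemma~\ref{peak}
applies to $g=\prod_iF_Q(\cdot+z_i')$. Since $\spec g\subset\Bragg_r$, the claim
follows from Thm.~\ref{main}(i).

(ii) The group $\TT$ is a compact connected Lie group of dimension $r$, so
$L^\circ\simeq\ZZ^r$. The group $\widehat H$ has finitely many components, and
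$\widehat{\charF_W}$ is real analytic on each. Let $\widehat H_0$ be the
identity component and $\ev_0=\{k\in L^\circ:k^\star\in\widehat H_0\}$. Then
$\ev_0$ has finite index in $L^\circ$, and $\ev_0^\star$ is dense in
$\widehat H_0$. For $k_1,\dots,k_n\in\Bragg+\ev_0$ the function
$\xi\mapsto\prod_i\widehat{\charF_W}(k_i^\star+\xi)$ is a product of non-zero
analytic functions on $\widehat H_0$. So it is non-zero at $u^\star$ for some
$u\in\ev_0$, and all $k_i+u$ lie in $\Bragg$. In particular
$\ev_0\subset\Bragg-\Bragg\subset\ev$. Hence $\ev\simeq\ZZ^r$, the extinctions
are essentially periodic, and Thm.~\ref{main}(ii) applies.
\end{proof}

\begin{coro}
A periodic crystal in $\RR^d$ is determined up to translation by its
correlations up to order $2d+2$. So is a subset of a finite Abelian group with
$d$ generators.
\end{coro}
\begin{proof}
Take $d'=0$ in (ii). For the second statement, pull the subset back to $\ZZ^d$.
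\end{proof}

\subsection{Examples}
The following construction lets us prescribe the Bragg spectrum.

\begin{lemma}\label{construction}
Let $r\ge d$, and let $D$ be a finite Abelian group with $r$ generators. Let
$U_0,\dots,U_J\subset D$ be non-empty sets whose spectra
$S^j=\spec\charF_{U_j}$ meet pairwise only in $0$ and together generate
$\widehat D$. Then there are a regular model set in $\RR^d$, whose internal
space is the product of $\RR^{r-d}$ and a finite group, and a surjective
homomorphism $q:\ev\to\widehat D$, such that
$\Bragg=q^{-1}(S^0\cup\dots\cup S^J)$. For each $t\in D$ there is another such
model set with amplitudes $\phi(k)c_k$, where $\phi(k)=\overline{q(k)(t)}$ if
$q(k)\in S^0$, and $\phi(k)=1$ otherwise.
\end{lemma}
\begin{proof}
If $r>d$, take a scheme with internal space $\RR^{r-d}$ and adjoin a surjection
$L\simeq\ZZ^r\to D$ to its star map. The kernel of the surjection still has
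dense image in $\RR^{r-d}$, so we obtain a scheme with $H=\RR^{r-d}\times D$.
Let $W=\bigcup_jA_j\times U_j$, where the $A_j$ are disjoint closed cubes with
fixed centres. Then
\[ \widehat{\charF_W}(\xi,s)=\sum_j\widehat{\charF_{A_j}}(\xi)\,
\widehat{\charF_{U_j}}(s). \]
For fixed $\xi$ and $s\in\bigcup S^j$ this is a non-zero analytic function of
the side lengths. For almost all side lengths it is therefore non-zero at all
the countably many $k^\star=(\xi,s)$ with $s\in\bigcup S^j$.

If $r=d$, take $L=\ZZ^d$, $H=\ZZ/p\times D$ and $A_j=\{j\}$, where $p>J+1$ is a
prime not dividing $|D|$. For non-zero $s\in\bigcup S^j$ the sum has exactly one
non-zero term. For $s=0$ it is proportional to $\sum_j|U_j|\omega^j$ with
$\omega^p=1$. This is non-zero, since a primitive $p$th root of unity has degree
$p-1>J$.

In both cases let $q(k)$ be the $\widehat D$-coordinate of $k^\star$. The
description of $\Bragg$ follows from \eqref{amplitudes}, and it implies
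$\ev=L^\circ$. The second model set is obtained by translating $U_0$ by $t$.
\end{proof}

\begin{remark}\label{unbounded}
Take $r=d=1$ and $D=\prod_{j=0}^J\ZZ/p_j$ with distinct primes $p_j$, and let
$U_j$ be the kernel of the $j$th projection. Then $S^j$ is the $j$th factor of
$\widehat D$, and the least $n$ with $\Bragg_n=\ev$ is $J+1$. So
Thm.~\ref{known}(iv) gives the bound $2J+3$, while Thm.~\ref{modelsets} gives
$4$.
\end{remark}

\begin{theorem}\label{sharp}
In every dimension $d\ge1$ there are regular model sets of the following kinds.
\begin{itemize}
\item[(i)] For each $r\ge d$, one as in Thm.~\ref{modelsets}{\rm(ii)} with
correlation order exactly $2r+2$.
\item[(ii)] For each $n\ge1$, one with $\Bragg_n=\ev$ and correlation order
exactly $2n+1$.
\item[(iii)] One which, for every $m$, shares its correlations up to order $m$
with a continuum of other regular model sets.
\end{itemize}
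\end{theorem}
\begin{proof}
By Thm.~\ref{known}, two model sets whose amplitudes differ by
$\phi\in G_m\setminus G$ are distinct and have the same correlations up to order
$m$. In all three examples $\Bragg$ is a full preimage, so a zero sum in its
image lifts to a cycle.

(i) Let $b_1,\dots,b_r$ be a basis of $\FF_2^r$ and let $b_0$ be its sum. Then
$\sum n_jb_j=0$ only if all $n_j$ have the same parity. Take distinct odd primes
$p_0,\dots,p_r$ and $\widehat D=\FF_2^r\times\prod_j\ZZ/p_j$, a group with $r$
generators. The subgroup $\{0,b_j\}\times\ZZ/p_j$ is dual to a quotient
$\ZZ/2\times\ZZ/p_j$ of $D$. Let $U_j$ be the preimage of $\{(0,0),(1,1)\}$. Its
Fourier coefficients on that subgroup are proportional to $1\pm\omega$ with
$\omega^{p_j}=1$, so
\[ S^j\setminus\{0\}=\{0,b_j\}\times(\ZZ/p_j\setminus\{0\}). \]
Apply Lemma~\ref{construction} with $t$ of order $2$ and $b_0(t)=-1$. For a
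cycle, let $n_j$ be the number of its entries above
$\{b_j\}\times(\ZZ/p_j\setminus\{0\})$. The product of $\phi$ over the cycle is
$(-1)^{n_0}$. If $n_0$ is odd, then all $n_j$ are odd, so each
$S^j\setminus\{0\}$ is used. It is then used at least twice, because the
$\ZZ/p_j$-coordinates add up to zero. Thus $\phi\in G_{2r+1}$. On a cycle above
the $2r+2$ elements $(b_j,1),(0,-1)\in S^j$ the product is $-1$, so
$\phi\notin G$. The upper bound is Thm.~\ref{modelsets}(ii).

(ii) Take $\widehat D=\FF_2^{2n}$, with $b_0,\dots,b_{2n}$ as before, and
$r=\max(d,2n)$. Let $U_j=\ker b_j$, so that $S^j=\{0,b_j\}$. Every element of
$\widehat D$ is the sum of a subset of the $b_j$, and also of the complementary
subset. One of the two has at most $n$ members, so $\Bragg_n=\ev$. Choose $t$
with $b_0(t)=-1$. A cycle on which $\phi$ has product $-1$ must use all $2n+1$
of the $b_j$, and a cycle above $(b_0,\dots,b_{2n})$ does have this product.
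Thus $\phi\in G_{2n}\setminus G$. The upper bound is Thm.~\ref{known}(iv).

(iii) Let $H$ be a product of circles $\RR/\ZZ$, with coordinates $y$ and
$x_{m,j}$, where $m\ge2$ and $1\le j\le m$. Put
$x_{m,0}=-(x_{m,1}+\dots+x_{m,m})$, and regard all these as elements of
$\widehat H$. Let $L=\ZZ^d$ and $(u_1,\dots,u_d)^\star=u_1\alpha$, where $1$ and
the coordinates of $\alpha\in H$ are rationally independent. Choose disjoint
closed arcs $A_{m,j}$, $0\le j\le m$, which accumulate only at $0$. Let $W$ be
the closure of
\[ \bigcup_{m,j}\{y\in A_{m,j},\ x_{m,j}\in[0,\tfrac12]\}. \]
Taking the closure adds only points with $y=0$, and $W$ is regular. The spectrum
of $\charF_W$ contains each $x_{m,j}$. It lies in the union of the groups
$\ZZ y+\ZZ x_{m,j}$, any two of which meet in $\ZZ y$.

Fix $m$, and in the piece $(m,0)$ alone replace $[0,\frac12]$ by
$[\theta,\theta+\frac12]$. This multiplies the amplitudes above $ay+bx_{m,0}$ by
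$e^{-2\pi ib\theta}$ and leaves the others unchanged; call the multiplier
$\phi_\theta$. In any cycle the total coefficients of $x_{m,0},\dots,x_{m,m}$
are equal. If the length is at most $m$, one of them is zero, and so all are.
Hence $\phi_\theta\in G_m$. On a cycle above $(x_{m,0},\dots,x_{m,m})$ the
product of $\phi_\theta$ is $e^{-2\pi i\theta}$, so different $\theta\in[0,1)$
give different model sets.
\end{proof}

\section{Final comments}
It was asked in \cite{LM} whether there are general conditions under which a
correlation of even order is the decisive one. Thms.~\ref{main}(ii) and
\ref{sharp}(i) give such conditions. The extremal order is odd when it is
measured against the number $n$ of summands, and even when it is measured
against the rank.

We have not decided whether $\ord(\mu)\le2r+2$ holds for \emph{every} pure point
process with $\ev\simeq\ZZ^r$. For model sets whose internal space contains a
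torus, our results place the best constant between $2r+2$ and $6r+2$. For
processes which satisfy none of the hypotheses of Thms.~\ref{main} and
\ref{modelsets}, we do not know that the order is finite. Prop.~\ref{key} does
hold for all of them, so what is missing is the continuity, in the Bohr
topology, of the phases in $G_m$ for large $m$.

\end{document}
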